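\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
\newcommand{\qi}{\mathrm i}
\newcommand{\qj}{\mathrm j}
\DeclareMathOperator{\sign}{sign}

\title[The cohomology of toric $3$-Sasakian $7$-manifolds]
{A short computation of the cohomology of toric $3$-Sasakian $7$-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth determined the integer cohomology ring of the $3$-Sasakian
$7$-manifolds of Boyer, Galicki, Mann, and Rees, and found that the order of
$H^4$ is a weighted count of trees. We give a short, self-contained proof of
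his theorem. The generators come from a bundle whose fibre is a punctured
$\R^3$, and the relations are the second Chern classes of rank three bundles
with two independent sections.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background and results.}
Boyer, Galicki, Mann, and Rees \cite{BGMR} obtained compact $3$-Sasakian
$7$-manifolds with arbitrary second Betti number as reductions of spheres by
tori, and found their rational cohomology. The integer cohomology of the
reductions by a circle was already known from \cite{BGM}. For the whole family
it is due to Hepworth \cite{Hep}, who deduced that infinitely many homotopy
types occur for each positive second Betti number. His result has been used in
later work, for example \cite{vC}, but we know of no other proof. The purpose
of this article is to give a much shorter one.

Fix $k\geqslant1$, and put $n=k+2$ and $[n]=\{1,\ldots,n\}$. The manifolds
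$S^7_\Omega$ in question are indexed by the $n\times k$ integer matrices
$\Omega$ with the following property.

\begin{condition}\label{Cond}
For distinct $p,q\in[n]$, write $\Delta_{pq}$ for the $k\times k$ minor of
$\Omega$ that omits rows $p$ and $q$. We require that:
\begin{enumerate}
\item no $\Delta_{pq}$ is zero;
\item $\gcd\{\Delta_{pq}\mid q\neq p\}=1$ for every $p$.
\end{enumerate}
\end{condition}

By construction $S^7_\Omega$ carries a principal $T^k$-bundle. Let
$x_1,\ldots,x_k\in H^2(S^7_\Omega)$ be the Chern classes of its circle
factors, and put
\[
v_p=\sum_i\Omega_{pi}x_i,\qquad
\epsilon^p_q=(-1)^{p+q}\sign(p-q)\sign(\Delta_{pq}).
\]
All cohomology has integer coefficients.

\begin{thm}[Hepworth]\label{Main}
The manifold $S^7_\Omega$ has cohomology groups
\[
\begin{array}{c|cccccccc}
m&0&1&2&3&4&5&6&7\\
H^m(S^7_\Omega)&\Z&0&\Z^k&0&G_\Omega&\Z^k&0&\Z.
\end{array}
\]
The $x_i$ are a basis of $H^2(S^7_\Omega)$. The group $G_\Omega$ has a
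presentation with the products $x_ix_j$ as generators and with relations
\begin{equation}\label{Relations}
\epsilon^p_qv_pv_q+\epsilon^q_rv_qv_r+\epsilon^r_pv_rv_p=0
\qquad(p,q,r\text{ distinct}).
\end{equation}
It is finite, of order
\begin{equation}\label{Order}
\sum_{\tau}\ \prod_{\{p,q\}\in\tau}|\Delta_{pq}|,
\end{equation}
where $\tau$ runs over the trees with vertex set $[n]$, each regarded as a set
of edges.
\end{thm}

\subsection{The manifolds $S^7_\Omega$.}
The torus $T=T^n$ acts on $\HH^n$ by left multiplication in each coordinate,
and $T^k$ acts through the homomorphism $T^k\to T$ with matrix $\Omega$. The
moment map for $T$ is the $T$-invariant map
\[
\mu\colon\HH^n\to(\ImH)^n,\qquad \mu(\mathbf h)=(\bar h_p\qi h_p)_{p\in[n]},
\]
and the moment map for $T^k$ is $\Omega^t\mu$. The only fact about the
manifolds that we quote is the one that defines them.

\begin{thm*}[{\cite[2.14]{BGMR}}]
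Under Condition \ref{Cond}, zero is a regular value of $\Omega^t\mu$ on the
unit sphere $S^{4n-1}$, and $T^k$ acts freely on the zero set
$N_\Omega\subset S^{4n-1}$. The quotient $S^7_\Omega=T^k\backslash N_\Omega$
is a closed $3$-Sasakian $7$-manifold; in particular it is orientable.
\end{thm*}

We will work with the cone
\[
C=\{\mathbf h\in\HH^n-0\mid\Omega^t\mu(\mathbf h)=0\}
\cong N_\Omega\times(0,\infty).
\]
It is a regular level set in $\HH^n-0$, it is preserved by $T$, and
$T^k\backslash C\simeq S^7_\Omega$.

\subsection{Outline of the proof.}
For a $T$-space $X$ we write $H_T^*(X)$ for the cohomology of the Borel
construction $ET\times_TX$. The proof has three steps. Sections \ref{Action}
and \ref{Borel} compute $H^*_T(C)$ in degrees up to $4$. Section \ref{Group}
identifies $G_\Omega$ with the cokernel of a graph Laplacian. Section
\ref{Proof} passes from $T$ to $T^k$, one circle at a time. From topology we
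need only Chern classes, Poincar\'e duality, the Leray--Hirsch theorem, the
Thom isomorphism and the Gysin sequence; see \cite[Section 4.D]{Hat} for the
last three, and \cite[Section 2]{AB} for equivariant Thom classes.

The idea of computing with the larger torus $T$ is Hepworth's. So are the ring
$R$ of Section \ref{Borel}, the vectors $\mathbf d^p$ and the description of
the singular set in Section \ref{Action}, and the matrix $\Lambda$ of Section
\ref{Group}. All that we need about them is proved here.

The savings arise as follows. Hepworth restricts cohomology classes to the
singular set of the action. This requires a model of each component as a
homogeneous space, and the evaluation of a coboundary map. We restrict to the
free part instead. There the cohomology can be read off from a fibre bundle,
and all we need from the singular set is that its components have Thom
classes. The relations, with their signs, come directly from the moment map
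equation. Two Gysin sequences replace the comparison of spectral sequences in
\cite{Hep}, so we need neither $H^*(N_\Omega)$ nor $H^*_T(C)$ above degree $4$,
although Hepworth determines the latter as well. Finally, a suitable basis of
$\ker\Omega^t$ replaces the torsion argument with trees by which he finds the
presentation of $G_\Omega$.

The orbit space of the free part is the complement of a real arrangement
tensored with $\R^3$. The cohomology of such spaces is known \cite{dLS,Mos},
and relations of the shape \eqref{Relations} occur in it. Restriction to the
free part also appears, with real coefficients, in work on hypertoric varieties
\cite{BP}. We need only an additive basis, which we obtain by the fibration
method of Fadell and Neuwirth \cite{FN}.

Section \ref{Tangent} is not part of the proof. It records Hepworth's
companion result on the tangent bundle, for which his argument is already
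brief.

\section{The action of $T$ on the cone.}\label{Action}

In this section we describe the kernel of $\Omega^t$, and use it to divide $C$
into a free part and a singular part.

\begin{defn}
Let $K=\ker(\Omega^t\colon\Z^n\to\Z^k)$. Writing $e_1,\ldots,e_n$ for the
standard basis of $\Z^n$, put
\[
d_{pq}=\det(e_p\mid e_q\mid\Omega),\qquad
\mathbf d^p=(d_{p1},\ldots,d_{pn}).
\]
\end{defn}

Thus $d_{pq}=-d_{qp}$, and expansion along the first two columns gives
$d_{pq}=\epsilon^p_q|\Delta_{pq}|$ for $p\neq q$.

\begin{lemma}\label{Lattice}\hfill
\begin{enumerate}
\item The map $\Omega^t\colon\Z^n\to\Z^k$ is onto, so $K$ has rank $2$. A
nonzero vector of $K\otimes\R$ has at most one zero entry.
\item For each $p$, the group $K$ has a basis $\mathbf c^p,\mathbf d^p$ in
which the $p$th entry of $\mathbf c^p$ is $1$.
\item Every $\mathbf y\in K\otimes\R$ satisfies
$d_{qr}y_p+d_{rp}y_q+d_{pq}y_r=0$ for distinct $p,q,r$.
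\end{enumerate}
\end{lemma}

\begin{proof}
The maximal minors of $\Omega$ have greatest common divisor $1$, and any $k$
rows are independent. This gives (1).

The scalar product of $\mathbf d^p$ with a column $\omega$ of $\Omega$ is
$\det(e_p\mid\omega\mid\Omega)=0$, so $\mathbf d^p\in K$. The $p$th entries of
$\mathbf d^1,\ldots,\mathbf d^n$ have greatest common divisor $1$, so some
$\mathbf c^p\in K$ has $p$th entry $1$. The vectors of $K$ with $p$th entry $0$
then form a complement of rank one, which is generated by $\mathbf d^p$ because
that vector is primitive. This gives (2).

The identity in (3) holds for $\mathbf y=\mathbf d^p$ and
$\mathbf y=\mathbf d^q$ by antisymmetry. These two vectors span $K\otimes\R$,
since their $(p,q)$ entries are $(0,d_{pq})$ and $(d_{qp},0)$.
\end{proof}

The map $h\mapsto\bar h\qi h$ squares norms, and on the unit sphere it is the
Hopf fibration. So it is a principal circle bundle $\HH-0\to\ImH-0$ whose Chern
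class generates $H^2(\ImH-0)$. It follows that $\mu$ is a proper surjection
whose fibres are the $T$-orbits. Moreover $C=\mu^{-1}(W-0)$, where
$W=K\otimes\ImH\subset(\ImH)^n$.

\begin{defn}
Put $C_p=\{\mathbf h\in C\mid h_p=0\}$ and $C^\circ=C-\bigcup_pC_p$. Put
$M=\{\mathbf y\in W\mid y_p\neq0\text{ for all }p\}$.
\end{defn}

Then $\mu\colon C^\circ\to M$ is a principal $T$-bundle. Its $p$th circle
factor is the pullback of the Hopf bundle along $y_p\colon M\to\ImH-0$.

\begin{lemma}\label{Singular}
The $C_p$ are disjoint, nonempty and connected, and $0$ is a regular value of
each coordinate $h_p\colon C\to\HH$.
\end{lemma}

\begin{proof}
Disjointness follows from Lemma \ref{Lattice}(1). The set $C_p$ is the preimage
of the connected set $\{\mathbf d^p\otimes s\mid s\in\ImH-0\}$ under $\mu$,
which is a proper surjection with connected fibres. So it is nonempty and
connected. Since $\bar h_p\qi h_p$ is quadratic, the derivative of $\mu$ at a
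point of $C_p$ vanishes on the $p$th summand of $\HH^n$. That summand is
therefore tangent to $C$, and $h_p$ maps it onto $\HH$.
\end{proof}

\section{The Borel construction in low degrees.}\label{Borel}

In this section we compute $H^*_T(C)$ as far as we need it. Let $L_p$ be the
trivial complex line bundle on which $\mathbf t\in T$ acts by $t_p$, and let
$u_p$ be its equivariant first Chern class, so that
$H^*(BT)=\Z[u_1,\ldots,u_n]$. For distinct $p,q,r$ put
\[
\rho_{pqr}=\epsilon^p_qu_pu_q+\epsilon^q_ru_qu_r+\epsilon^r_pu_ru_p .
\]
Let $R$ be the quotient of $\Z[u_1,\ldots,u_n]$ by the ideal that these
elements generate, and let $R^m$ be its part of degree $m$, where $\deg u_p=2$.

\begin{prop}\label{Equivariant}
The map $H^*(BT)\to H_T^*(C)$ induces a ring homomorphism $R\to H_T^*(C)$,
which is bijective in degrees at most $4$.
\end{prop}

The proposition rests on two lemmas, one supplying the relations and the other
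the generators. We prove them after showing how they are combined.

\begin{lemma}\label{Chern}
Each $\rho_{pqr}$ vanishes in $H^4_T(C)$.
\end{lemma}

\begin{lemma}\label{Free}
The group $H_T^*(C^\circ)=H^*(M)$ is free, with basis
\[
1;\qquad u_1,\ldots,u_n;\qquad u_1u_2,\ldots,u_1u_n.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Equivariant}]
The homomorphism exists by Lemma \ref{Chern}. By Lemma \ref{Singular}, $C_p$ is
the transverse zero set of the equivariant section $h_p$ of $L_p\oplus L_p$.
Excision and the Thom isomorphism therefore give
\[
H^m_T(C,C^\circ)\cong\bigoplus_pH^{m-4}_T(C_p),
\]
and the Thom class of $C_p$ maps to the Euler class $u_p^2\in H^4_T(C)$. As the
$C_p$ are connected, $H^m_T(C,C^\circ)$ is zero for $m\leqslant3$ and is free
on the $n$ Thom classes for $m=4$.

Now apply Lemma \ref{Free} in the long exact sequence of $(C,C^\circ)$. We find
that $H_T^m(C)\cong H^m(M)$ for $m\leqslant2$, and that $H_T^3(C)$ injects into
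$H^3(M)=0$. This proves the claim in degrees up to $3$. In degree $4$ we have
an exact sequence
\[
0=H^3(M)\longrightarrow\Z^n\xrightarrow{\ e_p\mapsto u_p^2\ }H^4_T(C)
\longrightarrow H^4(M),
\]
whose last map takes $u_1u_2,\ldots,u_1u_n$ to a basis. Hence
\[
u_1^2,\ldots,u_n^2,\ u_1u_2,\ldots,u_1u_n
\]
is a basis of $H^4_T(C)$. The same monomials span $R^4$, because $\rho_{1qr}$
expresses $u_qu_r$ in terms of $u_1u_q$ and $u_1u_r$. So $R^4\to H^4_T(C)$ is
bijective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Chern}]
Put $(\gamma_p,\gamma_q,\gamma_r)=(d_{qr},d_{rp},d_{pq})$, and let
$\sigma_l=\sign\gamma_l$ for $l\in\{p,q,r\}$. Define $g_l\colon C\to\HH$ by
\[
g_l=\begin{cases}
\sqrt{|\gamma_l|}\;h_l&\text{if }\sigma_l=1,\\
\sqrt{|\gamma_l|}\;\qj h_l&\text{if }\sigma_l=-1.
\end{cases}
\]
Since $\qj t=\bar t\qj$ for complex $t$, an element $\mathbf t\in T$ multiplies
$g_l$ on the left by $t_l^{\sigma_l}$. So if we write $g_l=z_l+w_l\qj$ with
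$z_l,w_l$ complex, then $\mathbf z=(z_p,z_q,z_r)$ and $\mathbf w=(w_p,w_q,w_r)$
are equivariant sections of
\[
E=L_p^{\sigma_p}\oplus L_q^{\sigma_q}\oplus L_r^{\sigma_r}.
\]
Since $\bar\qj\,\qi\,\qj=-\qi$, we have
$\bar g_l\qi g_l=\gamma_l\bar h_l\qi h_l$. Lemma \ref{Lattice}(3), applied to
$\mu(\mathbf h)\in K\otimes\ImH$, now gives
\[
0=\sum_l\bar g_l\qi g_l
=\qi\sum_l\bigl(|z_l|^2-|w_l|^2+2\bar z_lw_l\,\qj\bigr).
\]
Thus $\mathbf z$ and $\mathbf w$ are orthogonal and of equal length. That
length is never zero, because at most one coordinate of $\mathbf h$ vanishes.
So $E$ is equivariantly the sum of a line bundle and a trivial bundle, and
\[
0=c_2(E)=\sigma_p\sigma_qu_pu_q+\sigma_q\sigma_ru_qu_r+\sigma_r\sigma_pu_ru_p
=\sigma_p\sigma_q\sigma_r\,\rho_{pqr}.
\]
The last equality holds because
$(\sigma_p,\sigma_q,\sigma_r)=(\epsilon^q_r,\epsilon^r_p,\epsilon^p_q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Free}]
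Write the points of $W$ as
$\mathbf y=\mathbf c^1\otimes s+\mathbf d^1\otimes t$ with $s,t\in\ImH$. Then
\[
y_1=s,\qquad y_q=d_{1q}(t-\lambda_qs)\quad(q\geqslant2),
\]
for certain real numbers $\lambda_q$. These are distinct by Lemma
\ref{Lattice}(1), since $\mathbf c^1+\lambda_q\mathbf d^1$ has $q$th entry
zero. The map $y_1\colon M\to\ImH-0$ is a fibre bundle, because it commutes
with the rotations and dilations of $\ImH$ and these act transitively on the
base. Its fibre over $s$ is $\ImH$ with the $n-1$ points $\lambda_qs$ removed.

Recall that $u_p$ is the pullback along $y_p$ of a generator of $H^2(\ImH-0)$.
On the fibre, $y_q$ is an affine isomorphism that vanishes at the puncture
$\lambda_qs$. So $u_q$ evaluates to $\pm1$ on a small sphere about that
puncture, and to $0$ on small spheres about the others. Hence
$1,u_2,\ldots,u_n$ restrict to a basis of the cohomology of the fibre. The
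classes $1,u_1$ come from a basis of the cohomology of the base, and the
Leray--Hirsch theorem completes the proof.
\end{proof}

\section{The order of $G_\Omega$.}\label{Group}

This section is purely algebraic. Regard the $x_i$ as indeterminates of degree
$2$, and define $G_\Omega$ by the presentation in Theorem \ref{Main}. Identify
$\Z^n$ with $R^2$ by $e_p\mapsto u_p$, so that $K\subset R^2$. The ring
homomorphism $\Z[u_1,\ldots,u_n]\to\Z[x_1,\ldots,x_k]$ with $u_p\mapsto v_p$ is
given in degree $2$ by the split surjection $\Omega^t$. It is therefore onto,
with kernel generated by $K$, and so
\begin{equation}\label{Quotient}
R^2/K=\Z x_1\oplus\cdots\oplus\Z x_k,\qquad R^4/(K\cdot R^2)=G_\Omega.
\end{equation}

\begin{prop}\label{Laplacian}
Let $A\subset\Z^n$ be the group of vectors whose entries sum to zero, and put
$\ell_p=\sum_{q\neq p}|\Delta_{pq}|(e_p-e_q)$. Then
\[
G_\Omega\cong A/\langle\ell_1,\ldots,\ell_n\rangle,
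\]
and this group is finite of order \eqref{Order}.
\end{prop}

The $\ell_p$ are the columns of the Laplacian of the graph with $|\Delta_{pq}|$
edges between $p$ and $q$. Thus $G_\Omega$ is the \emph{critical group} of that
graph \cite{Big}, and the formula for its order is Kirchhoff's matrix-tree
theorem, whose usual proof we include.

\begin{proof}
Let $B\subset R^4$ be the span of the $u_pu_q$ with $p\neq q$. No square occurs
in any $\rho_{pqr}$, so $R^4=\Z u_1^2\oplus\cdots\oplus\Z u_n^2\oplus B$. The
rule
\[
\epsilon^p_qu_pu_q\mapsto e_p-e_q
\]
is consistent with $\epsilon^q_p=-\epsilon^p_q$ and kills each $\rho_{pqr}$, so
it defines a map $B\to A$. This takes the spanning set $u_1u_2,\ldots,u_1u_n$
to a basis, so it is an isomorphism.

By Lemma \ref{Lattice}(2), the group $K\cdot R^2=\sum_pu_pK$ is spanned by the
elements $u_p\mathbf c^p$ and $u_p\mathbf d^p$. Since
$u_p\mathbf c^p\equiv u_p^2$ modulo $B$, the elements $u_p\mathbf c^p$ span a
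complement to $B$ in $R^4$. The element
\[
u_p\mathbf d^p=\sum_{q\neq p}|\Delta_{pq}|\,\epsilon^p_qu_pu_q
\]
lies in $B$ and corresponds to $\ell_p$. With \eqref{Quotient}, this proves the
isomorphism.

Identify $A$ with $\Z^{n-1}$ by dropping the last coordinate. As
$\sum_p\ell_p=0$, our group is the cokernel of the square matrix $\Lambda$ with
columns $\ell_1,\ldots,\ell_{n-1}$. We have $\Lambda=JDJ^t$, where $J$ has a
column $e_p-e_q\in A$ for each pair $p<q$, and $D$ is diagonal with the
corresponding entries $|\Delta_{pq}|$. The Cauchy--Binet formula gives
\[
\det\Lambda=\sum_\tau(\det J_\tau)^2\prod_{\{p,q\}\in\tau}|\Delta_{pq}|,
\]
where $\tau$ runs over all sets of $n-1$ edges on $[n]$, and $J_\tau$ consists
of the columns indexed by $\tau$. If $\tau$ is a tree then it is connected, so
these columns generate $A$ and $\det J_\tau=\pm1$. Otherwise $\tau$ contains a
cycle, so they are dependent and $\det J_\tau=0$. Hence $\det\Lambda$ is the
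positive integer \eqref{Order}, and this is the order of the cokernel.
\end{proof}

\section{Proof of Theorem \ref{Main}.}\label{Proof}

We now descend from $T$ to $T^k$. Let $Y\to X$ be a principal circle bundle
with Euler class $e$, and suppose that $H^1(X)=H^3(X)=0$. For $m=1,2$ its Gysin
sequence reads
\begin{equation}\label{Gysin}
0\to H^{2m-1}(Y)\to H^{2m-2}(X)\xrightarrow{\,e\,}H^{2m}(X)\to H^{2m}(Y)\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose a basis $a,b$ of $K$ such that no entry of $a$ is zero. For example,
take $a=\mathbf c^1+\nu\mathbf d^1$ and $b=\mathbf d^1$ for a large integer
$\nu$. Regarding $\Z^n$ as the character group of $T$, the exact sequence
$0\to K\to\Z^n\to\Z^k\to0$ is dual to an exact sequence of tori
\[
1\to T^k\xrightarrow{\ \Omega\ }T\xrightarrow{(a,b)}T^2\to1.
\]
Let $T'\subset T$ be the kernel of $a$. We obtain principal circle bundles
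\[
ET\times_{T^k}C\longrightarrow X'=ET\times_{T'}C\longrightarrow ET\times_TC
\]
with Euler classes $\pm b$ and $\pm a$ respectively. Since $T^k$ acts freely on
$C$, the space on the left is homotopy equivalent to $S^7_\Omega$, and $u_p$
pulls back to $v_p$ on it.

By Proposition \ref{Equivariant}, we may apply \eqref{Gysin} to the right-hand
bundle. Multiplication by $a$ is injective on $R^0$. It is also injective on
$R^2$, because the coefficient of $u_p^2$ in $a\sum_q\xi_qu_q$ is $a_p\xi_p$.
Therefore $H^1(X')=H^3(X')=0$, and $H^*(X')$ agrees with $R/\langle a\rangle$
in degrees up to $4$. In particular $H^2(X')=\Z^n/\Z a$ is free, and $b$ is a
nonzero element of it.

So we may apply \eqref{Gysin} to the left-hand bundle as well. Together with
\eqref{Quotient}, it gives $H^0(S^7_\Omega)=\Z$, $H^1(S^7_\Omega)=0$, and
\begin{align*}
H^2(S^7_\Omega)&=R^2/K=\Z x_1\oplus\cdots\oplus\Z x_k,\\
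H^4(S^7_\Omega)&=R^4/(K\cdot R^2)=G_\Omega.
\end{align*}
These identifications are made by pullback, so they respect products. By
Proposition \ref{Laplacian}, $G_\Omega$ is finite of order \eqref{Order}.

The same sequence embeds $H^3(S^7_\Omega)$ in the free group $H^2(X')$. By
Poincar\'e duality its rank equals that of $H^4(S^7_\Omega)$, which is zero.
Hence $H^3(S^7_\Omega)=0$. Finally, duality and the universal coefficient
theorem give $H^5\cong H_2\cong\Z^k$, $H^6\cong H_1=0$ and $H^7\cong\Z$.
\end{proof}

\section{The tangent bundle.}\label{Tangent}

For completeness we add the other calculation of \cite{Hep}, with Hepworth's
argument phrased in terms of the cone. Let $l_p$ be the line bundle on
$S^7_\Omega$ obtained from $L_p$, so that $c_1(l_p)=v_p$.

\begin{prop}[Hepworth]
There is an isomorphism of real bundles
$TS^7_\Omega\oplus\R^{4k+1}\cong\bigoplus_p(l_p\oplus l_p)$, and
$p_1(S^7_\Omega)=2\sum_pv_p^2$.
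\end{prop}

\begin{proof}
As $C$ is a regular level set of an invariant map $\HH^n-0\to\R^{3k}$, we have
$TC\oplus\R^{3k}\cong\bigoplus_p(L_p\oplus L_p)$ equivariantly. Restrict to
$N_\Omega$ and divide by $T^k$. Then $TC$ becomes
$TS^7_\Omega\oplus\R^{k+1}$, the trivial summand being the orbit and radial
directions. This gives the isomorphism. The complexified bundle has total Chern
class $\prod_p(1-v_p^2)^2$, which gives $p_1$.
\end{proof}

\end{document}
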